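\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\remark}{\noindent{\bf Remark:\ }}
\newcommand{\qed}{\hspace*{\fill}$\square$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf A Direct Construction of Convex Modifications on Wiener Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.5cm}
\noindent
{\bf Abstract}--
{\footnotesize We give a short proof of the theorem of Feyel and
\"Ust\"unel that every $H$-convex Wiener functional, possibly infinite on
a set of positive measure, is almost surely equal to a convex Borel
function. The modification is given by one formula. The proof needs neither
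Pr\'ekopa's theorem nor the finite dimensional case.}

\section{Introduction}

A random variable on an abstract Wiener space $(W,H,\mu)$ is $H$-convex if
it satisfies almost surely each convexity inequality along the
Cameron-Martin space $H$. This looks much weaker than convexity on $W$:
in infinite dimensions $H$ has measure zero, and each of the uncountably
many inequalities has its own exceptional set. Feyel and \"Ust\"unel proved
nevertheless that such a random variable has a Borel modification which is
convex on all of $W$, and that both properties are equivalent to the
convexity of the finite dimensional sections \cite[Theorems 4.3 and
4.4]{FU00}. No integrability is assumed and the value $+\infty$ is allowed,
so the functional cannot simply be replaced by its conditional
expectations.

Their proof has three stages. The finite dimensional case is settled
with lemmas of Steinhaus type and the theory of distributions.
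Pr\'ekopa's theorem is then extended to Wiener space, which shows that
conditional expectations and the Ornstein-Uhlenbeck semigroup preserve log
$H$-concavity. Finally these operators are applied to $e^{-F}$ for $F\geq0$,
and a further limit removes the sign condition. The exposition in
\cite[Chapter 11]{U10} goes through the same finite dimensional lemmas.
Other approaches to Pr\'ekopa's theorem on Wiener space are given in
\cite{FU10,Har}.

In this paper the three stages are replaced by a single construction. We
evaluate $F$ at a random point $T_n(w,y)$ which is affine in $w$, pass to
the upper limit in $n$, and take the essential supremum in $y$. Both
operations preserve convexity inequalities without any integrability, and
the second one discards the exceptional sets.

The map $T_n$ is not new. It is the one in Mehler's formula for the
regularization used in \cite{FU00}, and the use of an upper limit also comes
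from that paper. What changes is that we never average $F$ or $e^{-F}$ over
$y$. The idea of repairing a function through its essential values over an
auxiliary variable goes back to the work of Jurkat and de Bruijn on almost
additive functions \cite{J,dB} and of Kuczma on almost convex ones
\cite{K}.

\section{Preliminaries}

Throughout, $W$ is a separable Banach or Fr\'echet space carrying a centered
Gaussian measure $\mu$, whose Cameron-Martin space $H$ is dense in $W$. By a
\emph{basis} we mean a complete orthonormal system $(e_i)$ of $H$ contained
in $W^*$. The corresponding continuous linear forms on $W$ are written
$\delta e_i$. Given a basis, we put
$$
H_n={\rm span}\{e_1,\ldots,e_n\},\qquad
w_n=\sum_{i\leq n}\delta e_i(w)\,e_i,\qquad w_n^\perp=w-w_n\,.
$$
(If $\dim H<\infty$, read $H_n=H$ and $w_n=w$ for $n\geq\dim H$.) We need
three standard facts (cf.\ \cite{Bog}).
\begin{enumerate}
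\item[(a)] The vectors $w_n$ and $w_n^\perp$ are independent, and $w_n$ is
standard Gaussian in $H_n$. We write $\mu_n^\perp$ for the law of
$w_n^\perp$.
\item[(b)] Bounded continuous functions of finitely many $\delta e_i$
are dense in $L^1(\mu)$.
\item[(c)] Translations by elements of $H$ preserve the $\mu$-null sets
(the Cameron-Martin theorem).
\end{enumerate}

The letters $\alpha,\beta$ always denote strictly positive numbers with
$\alpha+\beta=1$. As usual, a function $f$ with values in
$[-\infty,\infty]$ is \emph{convex} if its epigraph is convex. This means that
$$
f(\alpha u+\beta v)\leq\alpha s+\beta t
\quad\mbox{whenever } s,t\in\R,\ f(u)<s,\ f(v)<t\,.
$$
A function $g$ with values in $[0,\infty]$ is \emph{log-concave} if
$-\log g$ is convex.

\section{$H$-convexity and convex modifications}

We recall the definition from \cite{FU00}.

\begin{defn}
A measurable $F:W\to\R\cup\{\infty\}$ is $H$-convex if, for each choice of
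$h,k\in H$ and of $\alpha,\beta$,
\begin{equation}
\label{conv}
F(w+\alpha h+\beta k)\leq\alpha F(w+h)+\beta F(w+k)
\quad\mbox{for almost all } w\,.
\end{equation}
\end{defn}

By (c), the relation (\ref{conv}) is unaffected by a modification of $F$.
We may therefore take all our functionals to be Borel.

Fix a basis and a sequence of angles $\theta_n\to0$, and define continuous
linear maps $T_n:W\times W\to W$ by
$$
T_n(w,y)=\cos\theta_n\;w_n+\sin\theta_n\;y_n+y_n^\perp\,.
$$
The following lemma is proved in the same way as the strong continuity of
the Ornstein-Uhlenbeck semigroup.

\begin{lemma}
\label{approx}
If $f\in L^1(\mu)$, then $f(T_n(w,y))\to f(w)$ in $L^1(\mu\times\mu)$.
\end{lemma}
\proof
For $n\geq i$ we have
$\delta e_i(T_n(w,y))=\cos\theta_n\,\delta e_i(w)+\sin\theta_n\,\delta e_i(y)$,
which tends to $\delta e_i(w)$. Dominated convergence gives the claim for
the functions in (b). By (a), the vector
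$\cos\theta_n\,w_n+\sin\theta_n\,y_n$ is standard Gaussian in $H_n$ and
independent of $y_n^\perp$, so $T_n$ has law $\mu$. Hence the maps
$f\mapsto f\circ T_n$ are isometries from $L^1(\mu)$ into
$L^1(\mu\times\mu)$, and the claim follows by density.
\qed

We can now prove the main result.

\begin{thm}
\label{main}
Every $H$-convex $F:W\to\R\cup\{\infty\}$ has a modification $F'$ which is
Borel and convex on $W$. It is enough that, for one basis, (\ref{conv})
holds for all $h,k\in\bigcup_nH_n$ and all $\alpha,\beta$.
\end{thm}
\proof
Take $\theta_n=1/n$. By Lemma \ref{approx} applied to $\arctan F$, there is
a subsequence $(n_j)$ such that $F(T_{n_j}(w,y))\to F(w)$ for
$\mu\times\mu$-almost all $(w,y)$. For every $w\in W$ define
\begin{equation}
\label{formula}
F'(w)=\esssup_{y}\ \limsup_{j\to\infty}\,F(T_{n_j}(w,y))\,,
\end{equation}
the essential supremum being relative to $\mu$. By Fubini's theorem, $F'=F$
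almost surely. Moreover $F'$ is Borel, since $\{F'>t\}$ is the set where the
Borel function $w\mapsto\mu\{y:\limsup_jF(T_{n_j}(w,y))>t\}$ is strictly
positive.

To prove convexity, fix $u,v\in W$, real numbers $s>F'(u)$ and $t>F'(v)$,
and $\alpha,\beta$. By (a), the law of $z=\sin\theta_n\,y_n+y_n^\perp$ is
the product of a non-degenerate Gaussian measure on $H_n$ with
$\mu_n^\perp$, so it is equivalent to $\mu$. For almost all $y$ we may
therefore apply (\ref{conv}) at the point $z$, with $h=\cos\theta_n\,u_n$
and $k=\cos\theta_n\,v_n$. As there are only countably many $n$, we obtain
for almost all $y$
$$
F(T_n(\alpha u+\beta v,y))\leq\alpha F(T_n(u,y))+\beta F(T_n(v,y))
\quad\mbox{for all } n\,.
$$
By the choice of $s$ and $t$, for almost all $y$ the right hand side is
eventually less than $\alpha s+\beta t$ along $(n_j)$. Hence
$F'(\alpha u+\beta v)\leq\alpha s+\beta t$.
\qed

\remark The exceptional set above depends on $u,v$ and $\alpha$. This does
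no harm, because it is a null set in the variable $y$, which
(\ref{formula}) ignores.

\paragraph{Example:}
If $F\geq c$ for a constant $c$, then $F'\geq c$ everywhere. In general
$F'$, like the upper limit which defines the modification in \cite{FU00},
may equal $-\infty$ on a null set. No construction can avoid this. Let
$\dim H=\infty$ and consider the familiar element of the second chaos
$$
F=\sum_{i\geq1}\frac{(\delta e_i)^2-1}{i}\,.
$$
The series converges in $L^2(\mu)$ and almost surely. Its partial sums
are convex, so $F$ is $H$-convex by (c). They are also conditional
expectations of $F$, with essential infima $-\sum_{i\leq n}1/i$, so $F$ is
not essentially bounded below. Since $F$ is even and $\mu$ is symmetric,
any convex modification satisfies
$F'(0)\leq\frac12F'(w)+\frac12F'(-w)=F(w)$ for almost all $w$. Thus
$F'(0)=-\infty$.

\section{$\calC$-convex and log $H$-concave Wiener functionals}

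The remaining notions of \cite{FU00} are as follows.

\begin{defn}
Let $F:W\to\R\cup\{\infty\}$ and $G:W\to\R_+$ be measurable.
\begin{enumerate}
\item $F$ is $\calC$-convex if, for every basis, every $n$ and
$\mu_n^\perp$-almost all $z$, the section $x\mapsto F(z+x)$ agrees Lebesgue
almost everywhere with a convex function $H_n\to\R\cup\{\infty\}$.
\item $F$ is almost surely convex if it agrees almost surely with a convex
Borel function on $W$.
\item $G$ is log $H$-concave, $\calC$-log concave or almost surely
log-concave if $-\log G$ is, respectively, $H$-convex, $\calC$-convex or
almost surely convex.
\end{enumerate}
\end{defn}

Their equivalence now follows from Theorem \ref{main} and Fubini's theorem.

\begin{thm}
\label{equiv}
For a measurable $F:W\to\R\cup\{\infty\}$, $H$-convexity,
$\calC$-convexity and almost sure convexity are equivalent. For a
measurable $G:W\to\R_+$, log $H$-concavity, $\calC$-log concavity and almost
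sure log-concavity are equivalent.
\end{thm}
\proof
The second statement is the first one for $F=-\log G$.

If $F$ is $H$-convex, it is almost surely convex by Theorem \ref{main}.
Suppose that $F$ is $\calC$-convex, and fix $h,k\in H_n$ and $\alpha,\beta$.
Translations of $H_n$ preserve Lebesgue null sets, so for almost all $z$ the
inequality in (\ref{conv}) holds at $w=z+x$ for almost all $x\in H_n$. By
(a) and Fubini's theorem it holds for almost all $w$, and Theorem
\ref{main} applies again.

Conversely, let $F'$ be a convex modification of $F$. By (c), $F$ and $F'$
agree almost surely at the three points occurring in (\ref{conv}), so $F$ is
$H$-convex. By (a) and Fubini's theorem, for almost all $z$ the convex
function $g=F'(z+\cdot)$ agrees with $F(z+\cdot)$ almost everywhere on
$H_n$. It only remains to remove the value $-\infty$. If $g(x_0)=-\infty$,
then $g=-\infty$ on $\frac12(x_0+\{g<\infty\})$. Since $g>-\infty$ almost
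everywhere, the set $\{g<\infty\}$ is then null, and we replace $g$ by the
constant $+\infty$. Hence $F$ is $\calC$-convex.
\qed

We also recover the statement for sets \cite[Theorem 4.5]{FU00}.

\begin{cor}
If $A\subset W$ is measurable and $1_A$ is log $H$-concave, then $A$ differs
from a convex Borel set by a null set.
\end{cor}
\proof
Apply Theorem \ref{main} to $F=-\log1_A$ and take the set $\{F'\leq0\}$.
\qed

\section{Application to the logarithmic Sobolev inequality}

Nothing above depends on this section. We add it to show that Lemma
\ref{approx} also replaces the use of Pr\'ekopa's theorem in the passage to
infinite dimensions in \cite[Theorem 6.4]{FU00}.

The finite dimensional input is the Bakry-\'Emery inequality \cite{BE}; for
non-smooth potentials, cf.\ \cite[Section 3]{FU10}. Let $\nu=e^{-V}dx$ be a
probability on $\R^n$, where $V:\R^n\to\R\cup\{\infty\}$ and
$V-\kappa|x|^2/2$ is convex for some $\kappa>0$. Then, for
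$\phi\in C_b^\infty(\R^n)$,
\begin{equation}
\label{lsi}
E_\nu[\phi^2\log\phi^2]-E_\nu[\phi^2]\log E_\nu[\phi^2]
\leq\frac{2}{\kappa}\,E_\nu[|\nabla\phi|^2]\,.
\end{equation}
A functional $G\geq0$ is called $\gamma$-log-concave if, for every basis,
every $n$ and $\mu_n^\perp$-almost all $z$, the function
$x\mapsto e^{-\gamma|x|^2/2}G(z+x)$ has a log-concave modification on $H_n$.

\begin{thm}
Let $G$ be $\gamma$-log-concave, with $0\leq\gamma<1$ and $0<E[G]<\infty$.
Then $d\nu=G\,d\mu/E[G]$ satisfies (\ref{lsi}) with $\kappa=1-\gamma$ for
every $C_b^\infty$ function $\phi$ of finitely many elements of $W^*$, the
gradient and its norm being those of $H$.
\end{thm}
\proof
Choose the basis so that $\phi$ depends only on $w_m$ for some $m$, and take
$\theta_n=0$. By Lemma \ref{approx} and Fubini's theorem, there is a
subsequence along which, for almost all $y$, the functions
$G_n(w)=G(w_n+y_n^\perp)$ converge to $G$ in $L^1(\mu)$. Fix such a $y$ for
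which, in addition, every $z=y_n^\perp$ satisfies the condition defining
$\gamma$-log-concavity. For large $n$ in the subsequence, the finite
dimensional inequality on $H_n$ gives (\ref{lsi}) for $G_n\,d\mu/E[G_n]$
with $\kappa=1-\gamma$. Since $\phi^2$, $\phi^2\log\phi^2$ and
$|\nabla\phi|_H^2$ are bounded, we can pass to the limit.
\qed

\end{document}
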